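\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\real}{\mathbb{R}}

\title{Identifying the Distribution of Welfare from Discrete Choice\\ with Endogenous Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nonparametric welfare analysis for discrete choice leaves preference heterogeneity unrestricted, but needs prices to be exogenous, possibly given a control variable. We show that the distribution of welfare is point identified when the price is set by a seller with private information, of any dimension, on preferences and costs. The data are a cross-section of purchases and prices paid, with an additive and a multiplicative cost shifter. If the demand curves facing the seller are regular, these data identify conduct and the joint distribution of willingness to pay, marginal revenue, and marginal cost among all potential buyers. Neither shifter can be dropped. When marginal cost is observed, local variation in it suffices and the welfare effects have a closed form. Without regularity, the same formula is the sharp upper bound on welfare losses.
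\end{abstract}

\section{Introduction}

Discrete choice models are a standard tool for measuring how prices affect well-being. Bhattacharya (2015, 2018) showed that this measurement needs no restriction on preference heterogeneity: the distributions of the compensating and equivalent variation are known functionals of the choice probabilities. Cap\'eau, De Sadeleer, and Maes (2023), henceforth CDM, extended the analysis to welfare levels and social welfare. These results take the structural choice probabilities as given, and CDM obtain them by assuming that prices are independent of preferences. Sellers, however, price on what they know about their customers. CDM point to this gap, and report that they know of no result combining general endogeneity with unrestricted heterogeneity.

An instrument alone does not close the gap. When a cost shock makes transactions at some price disappear, a cross-section does not show whether those buyers now pay more or have left the market. The two cases have different welfare implications. Existing methods for point identification distinguish them by limiting the unobservables in the demand or price equation.

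We use the seller's behavior instead. The seller of one alternative observes a signal about the consumer, and chooses a price. The signal, the preferences, and the cost of serving the consumer may have any dimension and any dependence, so the model ranges from uniform pricing to perfect price discrimination. Income effects and adverse selection are allowed. The analyst sees neither the signal nor the prices quoted to those who do not buy. We obtain three results.

First, suppose that costs are unobserved and are shifted both additively and multiplicatively, as by a specific and an ad valorem tax. The additive shifter must be unbounded above, while the multiplicative one may vary over an arbitrarily short interval. Under the usual regularity condition for pricing, the data identify the joint distribution of willingness to pay, marginal revenue, and marginal cost among all potential buyers, together with a conduct parameter (Theorem~\ref{thm:main}). This gives the distribution of their welfare \emph{at the endogenous prices}, and the effect of the taxes on any additively separable social welfare function. With large support it also gives the structural choice probability of the alternative.

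Second, both shifters are needed. With either one alone, the data may not even reveal whether consumers bear any of the tax (Proposition~\ref{prop:two}).

Third, if marginal cost is observed, the welfare effect of a cost change is identified from variation over the range of that change alone (Theorem~\ref{thm:closed}). The formula contains no derivatives, and in an experiment it can be estimated by a sample mean. Without regularity it is the sharp upper bound on the losses.

\paragraph{Related literature.}
Work on welfare with general heterogeneity, up to Bhattacharya and Martin (2026), deals with endogeneity through control functions. These require a first stage that is monotone in a scalar disturbance, or has a separable form (Blundell and Powell, 2004; Imbens and Newey, 2009; Fuertes-Pina, 2026). A second approach restricts the demand shocks to one per product (Chernozhukov and Hansen, 2005; Berry and Haile, 2014; Borusyak et al., 2025). Without such restrictions, Angrist, Graddy, and Imbens (2000) identify weighted averages of slopes. Kasy (2014) claimed point identification from monotonicity in the instrument alone, but the claim was corrected by Hoderlein et al.\ (2016). To our knowledge, the results below are the first to point identify demand and the distribution of welfare under endogenous pricing with no limit on the dimension of the demand and cost shocks or on their dependence. They do not nest the earlier ones: we need a model of pricing, and we require that the shifters move only one price.

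The use of supply conditions for identification goes back at least to Bresnahan (1982), and is central to the analysis of auctions (Guerre, Perrigne, and Vuong, 2000). Delipalla and Keen (1992) and Delipalla and O'Donnell (2001) relate conduct to the contrast between specific and ad valorem taxes. Weyl and Fabinger (2013) express incidence in terms of pass-through and conduct, and Zoutman, Gavrilova, and Hopland (2018) recover demand and supply elasticities from one tax. These incidence formulas concern a given market, or markets with common elasticities.

Bergemann, Brooks, and Morris (2015) show how widely consumer surplus can vary with the seller's information. Closest to our informational setting, Thereze and Vaidya (2026) bound the change in surplus when a monopolist moves from a uniform price to an unknown segmentation. We hold information fixed and vary costs, which turns out to give point identification.

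Two of our tools are borrowed. Lemma~\ref{lem:key} is the virtual value identity of Myerson (1981) and Bulow and Roberts (1989), applied to an arbitrary function of the price. The first step in the proof of Theorem~\ref{thm:main} is a local uniqueness argument for the Radon transform in the manner of Strichartz (1982). Related arguments are used for random coefficients by Ichimura and Thompson (1998), Gautier and Kitamura (2013), and Masten (2018).

\paragraph{Outline of the paper.}
Section~\ref{sec:smooth} explains the idea informally, and Section~\ref{sec:frame} sets up the model. Section~\ref{sec:results} states the identification results. Section~\ref{sec:impl} turns to implementation, and Section~\ref{sec:concl} concludes. Proofs not given in the text are in the Appendix.

\section{Endogenous prices in a smooth setting}\label{sec:smooth}

This section is heuristic, and no proof relies on it. Consider many markets, each with its own demand curve and a monopolist whose marginal cost $c$ is observed. Let $t(c,p)$ be the density of transactions at price $p$, pooled over markets. As $c$ rises, buyers are pushed past the price $p$ at some rate $j(c,p)$, and leave the market at that price at some rate $e(c,p)$. Therefore
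\[
\partial_c t+\partial_p j=-e .
\]
The flow $j$ describes how the distribution of welfare shifts. But this is one equation in two unknown functions.

Profit maximization supplies a second equation. In every market the first-order condition reads $dq=-q\,dp/(p-c)$, whatever the shape of demand. Its coefficient depends only on $p$ and $c$, so it survives aggregation over all markets that charge $p$. Thus $e=j/(p-c)$, and
\[
j(c,p)=-\frac{1}{p-c}\int_c^p (x-c)\,\partial_c t(c,x)\,dx .
\]
No market has to be followed across cost levels.

If costs are unobserved and correlated with demand, markets that charge the same price have different margins, and the argument breaks down. A multiplicative shifter restores it. It moves each market in proportion to its cost, and so allows the markets to be separated by cost.

\section{Conceptual framework}\label{sec:frame}

All statements are conditional on income $y$ and on any other covariates that both the analyst and the seller observe. Preferences may depend on these variables in any way. We assume throughout that the functions defined below are measurable and that conditional distributions exist.

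\subsection{Discrete choice model and welfare measures}

\paragraph{Preferences.}
A consumer of type $\eta$ chooses among $n\ge2$ alternatives, and obtains utility $U_j^\eta(y-P_j)$ from alternative $j$ at price $P_j$. As in CDM, each $U_j^\eta$ is continuous and strictly increasing. Any alternative is chosen when its price is low enough, and rejected when it is high enough. Nothing else is assumed about preferences.

We study alternative 1 and write $P=P_1$. The consumer's \emph{reservation price} $V$ is the unique solution of
\[
U_1^\eta(y-V)=\max_{j\ne1}U_j^\eta(y-P_j).
\]
Her purchase indicator is $Q=\I[V\ge P]$.

\paragraph{Welfare measures.}
Let $X=\min\{P,V\}$. This is the price paid by a buyer, and the virtual price (Neary and Roberts, 1980) of a nonbuyer.

\begin{lemma}\label{lem:welfare}
\textup{(i)} The utility attained is $U_1^\eta(y-X)$.
\textup{(ii)} If $P$ rises to $P'$, the loss measured by the equivalent variation is $X'-X$, where $X'=\min\{P',V\}$.
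\textup{(iii)} For $p^{ref}\le P$, money metric utility at reference prices $(p^{ref},P_2,\dots,P_n)$ equals $y-(X-p^{ref})^+$.
\end{lemma}

By (i), $W=y-X$ is the consumer's equivalent income with alternative 1 as the reference, a measure of the kind advocated by Fleurbaey (2009). It accounts for all $n$ alternatives and for arbitrary income effects. We state our results for the complementary distribution function of $X$. The distributions of $W$ and of the money metrics in (iii) follow from it.

\subsection{Price setting}

\paragraph{Information and costs.}
The seller observes a signal $S$ with values in an arbitrary space. Serving the consumer costs $\kappa$, which the seller need not know. A sale at price $p$ yields a profit proportional to $p-A\kappa-B$, where the cost shifters $(A,B)$ are observed by the seller and the analyst. For example, an ad valorem tax $\tau_a$ and a specific tax $\tau_s$ give $A=1/(1-\tau_a)$ and $B=\tau_s/(1-\tau_a)$.

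\begin{assumption}\label{as:iv}
$(A,B)$ is independent of $(\eta,\kappa,S,P_2,\dots,P_n)$. It has a positive density on $\mathcal Z=\mathcal A\times(b_0,\infty)$, where $\mathcal A\subset(0,\infty)$ is a nonempty open interval and $b_0\ge-\infty$.
\end{assumption}

The other prices may be endogenous and unobserved, but they may not respond to the shifters. This holds in binary choice with an outside option. It also holds when the other prices are regulated, under monopolistic competition, and in an oligopoly where the seller observes its shifters privately.

Let $D_s(p)=\Pr[V\ge p\mid S=s]$ be the demand curve given the signal. We suppose that, given $S=s$, the support of $V$ is an interval, possibly a single point. The distribution has a positive density $f_s$ on the interior, and its remaining mass, if any, is an atom at the upper end. Let $I_s$ be the interior together with this atom. Put $\mu_s=D_s/f_s$ on the interior and $\mu_s=0$ at the atom. For an unknown conduct parameter $\theta\in(0,1]$, define on $I_s$
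\[
r_s(v)=v-\theta\mu_s(v),\qquad k_s(v)=\E[\kappa\mid S=s,V=v].
\]
The \emph{marginal revenue} and \emph{marginal cost} of a consumer are $R=r_S(V)$ and $K=k_S(V)$. We also write $M=\mu_S(V)=(V-R)/\theta$.

\begin{assumption}\label{as:reg}
The conditional distributions of $V$ have the form just described, $\E[V^+]<\infty$, and $\kappa$ is bounded. For every $s$ and every $a\in\mathcal A$, the function $r_s-ak_s$ is nondecreasing.
\end{assumption}

This is Myerson's regularity condition, extended to costs that vary with $V$. It is the usual condition under which equating marginal revenue and marginal cost is optimal. Its shape restrictions do not constrain the population distribution of $(V,\kappa)$, since they always hold for a fully informed seller.

\paragraph{Pricing behavior.}
\begin{assumption}\label{as:price}
At $(A,B)=(a,b)$ the price is $P(a,b)=\inf\{v\in I_S: r_S(v)-ak_S(v)\ge b\}$, with $\inf\emptyset=+\infty$.
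\end{assumption}

For $\theta=1$ this is profit maximization, with ties broken toward selling. Indeed, integration by parts shows that expected profit at a price $p$ in the support is $\E[(R-aK-b)\I[V\ge p]\mid S]$. The value $\theta=1/N$ gives the equilibrium condition for $N$ symmetric Cournot sellers with constant marginal cost. A \emph{structure} is a value of $\theta$ together with a distribution of $(\eta,\kappa,S,P_2,\dots,P_n)$.

\paragraph{Transaction probabilities.}
The analyst observes $(A,B,Q)$, and observes $P$ only if $Q=1$. The data therefore determine, for almost every $(a,b)\in\mathcal Z$, the measure
\[
T_{a,b}(\Gamma)=\Pr[Q=1,\ P\in\Gamma\mid A=a,B=b],\qquad\Gamma\subset\real .
\]
The next lemma expresses it in terms of $(V,R,K)$, whose distribution does not depend on $(a,b)$. Let $\mathcal F$ be the set of $C^1$ functions on $\real$ whose derivative has compact support.

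\begin{lemma}\label{lem:key}
Under Assumptions \ref{as:iv}--\ref{as:price}, a consumer buys at $(a,b)\in\mathcal Z$ if and only if $R-aK\ge b$, almost surely. For every $\varphi\in\mathcal F$,
\begin{equation}\label{eq:key}
\int\varphi\,dT_{a,b}=\E\Big[\Big(\varphi(V)-\frac{V-R}{\theta}\,\varphi'(V)\Big)\,\I[R-aK\ge b]\Big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and write $P=P(a,b)$. The set $\{v\in I_s:r_s(v)-ak_s(v)\ge b\}$ is an upper interval of $I_s$. It is bounded below, because $r_s(v)\le v$ and $k_s$ is bounded. It differs from $\{v\in I_s:v\ge P\}$ at most in the point $P$. If $P$ is the atom, the set is nonempty and so equals $\{P\}$. This proves the first claim.

If $P=\infty$, the signal contributes zero to both sides of \eqref{eq:key}. If $P<\infty$, Fubini's theorem and $D_s=\mu_sf_s$ give
\[
\E[\varphi(V)Q\mid s]=\varphi(P)D_s(P)+\int_P^\infty\varphi'(v)D_s(v)\,dv=\varphi(P)D_s(P)+\E[M\varphi'(V)Q\mid s].
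\]
In the same way $\E[M|\varphi'(V)|]\le\int|\varphi'|<\infty$. Averaging over $s$ and using independence gives \eqref{eq:key}.
\end{proof}

\section{Distribution of welfare under endogenous prices}\label{sec:results}

\subsection{Unobserved costs}

Let $\mathcal E$ be the event that $R-aK>b_0$ for some $a\in\mathcal A$. By Lemma~\ref{lem:key}, it consists of the \emph{potential buyers}: those who buy at some $(a,b)\in\mathcal Z$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:iv}--\ref{as:price}, the transaction probabilities identify the measure
\[
\Pr[(V,R,K)\in\cdot\,,\ \mathcal E].
\]
They also identify $\theta$, unless $V=R$ almost surely on $\mathcal E$. Conversely, this measure and $\theta$ determine the transaction probabilities.
\end{theorem}

The proof reads \eqref{eq:key} in two stages. As $(a,b)$ varies, the indicator sweeps out half-planes in $(R,K)$. This identifies the conditional mean of $\varphi(V)-(V-R)\varphi'(V)/\theta$ given $(R,K)$. Once $R$ is held fixed, this expression is a first-order differential operator applied to $\varphi$, and it can be inverted. The exception for $\theta$ is the case in which every buyer pays her reservation price, so that conduct has no effect on the data.

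Write $X(a,b)=\min\{P(a,b),V\}$.

\begin{corollary}\label{cor:main}
Under Assumptions \ref{as:iv}--\ref{as:price}, the following are identified.
\begin{enumerate}
\item[\textup{(i)}] The distribution of welfare among potential buyers at every $(a,b)\in\mathcal Z$:
\[
\Pr[X(a,b)\ge p,\ \mathcal E]=T_{a,b}([p,\infty))+\Pr[V\ge p,\ R-aK<b,\ \mathcal E].
\]
\item[\textup{(ii)}] The change between any two points of $\mathcal Z$ in the population distribution of $W$, and in social welfare $\E[h(W)]$ for any $h$ for which it is finite.
\item[\textup{(iii)}] If $\Pr[\mathcal E]=1$, as when $b_0=-\infty$: the population distribution of $W$, and the structural choice probability $\Pr[V\ge p]$ at every exogenously imposed price $p$.
\end{enumerate}
\end{corollary}

In binary choice with an outside option and exogenous income, part (iii) delivers the choice probabilities from which CDM's cross-sectional formulas start. Parts (i) and (ii) concern an object that those formulas do not reach even when the choice probabilities are known, namely welfare at prices that depend on preferences. Since the joint distribution of $(V,K)$ is identified on $\mathcal E$, so are the surplus $\E[(V-K)Q]$ and the surplus that any uniform price would generate among potential buyers.

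\begin{proposition}\label{prop:two}
Suppose it is known that $\theta=1$, and that $T_{a,b}$ is observed only on $\{1\}\times[0,\infty)$, or only on $[1,\infty)\times\{0\}$. In each case there are two observationally equivalent structures satisfying Assumptions \ref{as:reg} and \ref{as:price} such that raising the shifter from $(1,0)$ harms consumers in the first and harms nobody in the second.
\end{proposition}

\subsection{Observed costs}

If marginal cost is observed, one shifter with bounded support is enough. We can then also determine what remains true without regularity. In the rest of the paper, the following replaces Assumptions \ref{as:iv}--\ref{as:price}.

\begin{assumption}\label{as:obs}
The marginal cost $C$ is observed and is independent of $(\eta,S,P_2,\dots,P_n)$. At $C=c$ the seller quotes the smallest maximizer $P(c)$ of $(p-c)D_S(p)$ over $p\ge c$. The reservation price is bounded above by a constant $\bar v$. The transaction probabilities $T_c$ are known for all $c\in[c_0,c_1]$.
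\end{assumption}

The curves $D_s$ are now arbitrary. Call a structure \emph{regular} if, for every $s$ and $c$, the maximizers form an interval. Myerson's condition implies this. Write $X(c)=\min\{P(c),V\}$ and $Q(c)=\I[V\ge P(c)]$. The effect of raising cost from $c_0$ to $c_1$ on the distribution of welfare is
\[
\Delta(p)=\Pr[X(c_1)\ge p]-\Pr[X(c_0)\ge p].
\]
For $c<p$ define the observable quantities
\[
\alpha_p(c)=\E\Big[Q\,\frac{P-c}{p-c}\,\I[P<p]\ \Big|\ C=c\Big],\qquad
\beta_p(c)=\E\Big[Q\,\frac{(p-P)^+}{(p-c)^2}\ \Big|\ C=c\Big],
\]
and set both to zero for $c\ge p$. Finally, let
\begin{equation}\label{eq:Lambda}
\Lambda(p)=\alpha_p(c_0)-\alpha_p(c_1)-\int_{c_0}^{c_1}\beta_p(c)\,dc .
\end{equation}

\begin{theorem}\label{thm:closed}
Under Assumption \ref{as:obs}:
\begin{enumerate}
\item[\textup{(i)}] $0\le\Delta(p)\le\Lambda(p)$ for all $p$. If the structure is regular, $\Delta=\Lambda$.
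\item[\textup{(ii)}] Every structure is observationally equivalent to a regular one. Hence $\Lambda$ is the sharp upper bound on $\Delta$, and it is attained at all $p$ simultaneously.
\item[\textup{(iii)}] Let $H(c)=\E[Q(P-c)\log(P-c)\mid C=c]$, with $0\log0=0$. The mean equivalent variation satisfies
\begin{equation}\label{eq:mean}
\E[X(c_1)-X(c_0)]\le H(c_1)-H(c_0)+\int_{c_0}^{c_1}\E\big[Q\,\big(1+\log(P-c)\big)\mid C=c\big]\,dc ,
\end{equation}
with equality if the structure is regular.
\end{enumerate}
\end{theorem}

Two polar cases illustrate \eqref{eq:mean}. If $V$ is uniform on $[0,1]$ and the seller is uninformed, the right-hand side for $[c_0,c_1]=[0,1]$ equals $1/8$, the familiar consumer surplus under monopoly. If the seller knows $V$, the terms cancel and the loss is zero. The analyst does not need to know which case, or which intermediate case, generated the data.

Regularity cannot be dropped from the equality. Let $V$ equal $2$ or $3$ with equal probability, let the seller be uninformed, and take $[c_0,c_1]=[0,2]$. For $p\in(2,3)$ we find $\Delta(p)=1/2$, but $\Lambda(p)=1/(p-1)$.

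\subsection{Welfare levels, welfare differences, and social welfare}

\begin{corollary}\label{cor:closed}
Let Assumption \ref{as:obs} hold and let the structure be regular.
\begin{enumerate}
\item[\textup{(i)}] The distribution of welfare at cost $c_1$ among those who buy at cost $c_0$ is given by
\[
\Pr[X(c_1)\ge p,\ Q(c_0)=1]=T_{c_0}([p,\infty))+\Lambda(p).
\]
\item[\textup{(ii)}] For $h\in C^1$, the loss in social welfare is
\[
\E[h(y-X(c_0))-h(y-X(c_1))]=\int h'(y-p)\Lambda(p)\,dp .
\]
\item[\textup{(iii)}] Suppose each consumer's transaction at cost $c_0$ is also recorded, with $(\eta,S,P_2,\dots,P_n)$ the same on both occasions. Then the joint distribution of initial welfare and the welfare loss is identified among initial buyers. All other consumers lose nothing.
\item[\textup{(iv)}] Suppose signals index markets, and the price and share of each market are recorded. Then the distribution of $D_S(p)$ is identified among the markets with $P(c_0)<p\le P(c_1)$.
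\end{enumerate}
\end{corollary}

Part (iii) answers, under endogenous prices, CDM's question of whether the losses fall on those who were initially well-off. Part (iv) recovers a distribution of potential outcomes, the object sought by Kasy (2014).

\section{Discussion on implementation}\label{sec:impl}

With observed costs, the analysis has three steps.
\begin{itemize}
\item[] \textbf{Step 1:} Estimate $\alpha_p$ and $\beta_p$ by regression on cost, entering zero for nonbuyers.
\item[] \textbf{Step 2:} Compute $\Lambda$ from \eqref{eq:Lambda}, or bound $\Delta$ as in Section~\ref{sec:grid} if cost takes finitely many values.
\item[] \textbf{Step 3:} Substitute the result into Corollary~\ref{cor:closed}.
\end{itemize}

\subsection{Estimating the welfare effects}
Suppose an experiment assigns known probabilities $w_0,w_1>0$ to $c_0$ and $c_1$, and a known density $w$, bounded away from zero, to the costs in between. For $p>c_1$, the variable
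\[
Q\,\I[P<p]\left\{\frac{P-C}{p-C}\Big(\frac{\I[C=c_0]}{w_0}-\frac{\I[C=c_1]}{w_1}\Big)-\frac{(p-P)\,\I[c_0<C<c_1]}{(p-C)^2\,w(C)}\right\}
\]
is bounded and has mean $\Lambda(p)$. Its average in a random sample is therefore unbiased and asymptotically normal at the parametric rate. No smoothing is needed.

\subsection{Bounding the welfare effects with a discrete shifter}\label{sec:grid}
For $c_0<c_1<p$ and $c\in\{c_0,c_1\}$, let
\[
N_p(c)=\int_{x<p}\frac{x-c}{p-c}\,(T_{c_0}-T_{c_1})(dx).
\]

\begin{proposition}\label{prop:grid}
In a regular structure, $N_p(c_1)\le\Delta(p)\le N_p(c_0)$. If these bounds are summed over the cells of a partition of $[c_0,c_1]$ with mesh $\delta$, the resulting interval contains $\Delta(p)$ and has length at most $\delta(p-c_0)/(p-c_1)^2$.
\end{proposition}

\subsection{Further practical guidance}

\paragraph{Labor supply.}
Prices may be negative. Let $-P$ be a wage offer, $-V$ the reservation wage, and $-\kappa$ productivity. A payroll tax and a per-worker levy then provide the two shifters. Theorem~\ref{thm:main} identifies the distribution of workers' welfare under monopsony from employment and accepted wages, with no need to impute wages to those who do not work.

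\paragraph{Costs as an unknown function of an instrument.}
Suppose $C=\gamma(Z)$ for an exogenous scalar $Z$ and an unknown $\gamma$. By optimality, $z'\mapsto\E[(P-\gamma(z))Q\mid Z=z']$ is maximized at $z'=z$. Hence $\gamma(z)=\partial_z\E[PQ\mid z]/\partial_z\E[Q\mid z]$ wherever the derivatives exist and the denominator is nonzero. Theorem~\ref{thm:closed} can then be applied to the recovered cost.

\section{Concluding remarks}\label{sec:concl}

Unrestricted heterogeneity and endogenous prices are compatible with point identification of the distribution of welfare. The reason is that the seller's optimality condition holds in every market and survives aggregation.

Three limitations remain. The results do not cover a firm that sets several prices jointly, or rivals who react to the shifters. Theorem~\ref{thm:main} needs an unbounded additive shifter, and we give no rate of convergence for it. Finally, without regularity we have found the sharp upper bound on the losses but not the sharp lower bound.

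\section*{References}
{\footnotesize\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Angrist, J., K. Graddy, and G. Imbens (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. \emph{Review of Economic Studies} 67.

Bergemann, D., B. Brooks, and S. Morris (2015). The limits of price discrimination. \emph{American Economic Review} 105.

Berry, S., and P. Haile (2014). Identification in differentiated products markets using market level data. \emph{Econometrica} 82.

Bhattacharya, D. (2015). Nonparametric welfare analysis for discrete choice. \emph{Econometrica} 83.

Bhattacharya, D. (2018). Empirical welfare analysis for discrete choice: Some general results. \emph{Quantitative Economics} 9.

Bhattacharya, D., and R. Martin (2026). Unobserved consideration and consumer welfare. arXiv:2611.07774.

Blundell, R., and J. Powell (2004). Endogeneity in semiparametric binary response models. \emph{Review of Economic Studies} 71.

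Borusyak, K., J. Chen, P. Hull, and L. Lei (2025). Nonparametric identification of demand without exogenous product characteristics. arXiv:2512.23211.

Bresnahan, T. (1982). The oligopoly solution concept is identified. \emph{Economics Letters} 10.

Bulow, J., and J. Roberts (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy} 97.

Cap\'eau, B., L. De Sadeleer, and S. Maes (2023). Identifying the distribution of welfare from discrete choice. arXiv preprint.

Chernozhukov, V., and C. Hansen (2005). An IV model of quantile treatment effects. \emph{Econometrica} 73.

Delipalla, S., and M. Keen (1992). The comparison between ad valorem and specific taxation under imperfect competition. \emph{Journal of Public Economics} 49.

Delipalla, S., and O. O'Donnell (2001). Estimating tax incidence, market power and market conduct: The European cigarette industry. \emph{International Journal of Industrial Organization} 19.

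Fleurbaey, M. (2009). Beyond GDP: The quest for a measure of social welfare. \emph{Journal of Economic Literature} 47.

Fuertes-Pina, J. (2026). Nonparametric identification and estimation of demand price elasticities under endogeneity. arXiv:2612.32651.

Gautier, E., and Y. Kitamura (2013). Nonparametric estimation in random coefficients binary choice models. \emph{Econometrica} 81.

Guerre, E., I. Perrigne, and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68.

Hoderlein, S., H. Holzmann, M. Kasy, and A. Meister (2016). Erratum regarding ``Instrumental variables with unrestricted heterogeneity and continuous treatment''. Boston College Working Paper 896.

Ichimura, H., and T. S. Thompson (1998). Maximum likelihood estimation of a binary choice model with random coefficients of unknown distribution. \emph{Journal of Econometrics} 86.

Imbens, G., and W. Newey (2009). Identification and estimation of triangular simultaneous equations models without additivity. \emph{Econometrica} 77.

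Kasy, M. (2014). Instrumental variables with unrestricted heterogeneity and continuous treatment. \emph{Review of Economic Studies} 81.

Masten, M. (2018). Random coefficients on endogenous variables in simultaneous equations models. \emph{Review of Economic Studies} 85.

Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.

Neary, J. P., and K. Roberts (1980). The theory of household behaviour under rationing. \emph{European Economic Review} 13.

Strichartz, R. (1982). Radon inversion: Variations on a theme. \emph{American Mathematical Monthly} 89.

Thereze, J., and U. Vaidya (2026). Price discrimination and revealed consumer welfare. arXiv:2610.10172.

Weyl, E. G., and M. Fabinger (2013). Pass-through as an economic tool: Principles of incidence under imperfect competition. \emph{Journal of Political Economy} 121.

Zoutman, F., E. Gavrilova, and A. Hopland (2018). Estimating both supply and demand elasticities using variation in a single tax rate. \emph{Econometrica} 86.
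\par}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
Part (i) follows from $\max\{U_1^\eta(y-P),U_1^\eta(y-V)\}=U_1^\eta(y-X)$.

For (ii), an initial nonbuyer has $X'=X$ and loses nothing. For an initial buyer, reduce income by $X'-P\ge0$ at the initial prices. Alternative 1 then yields $U_1^\eta(y-X')$. The others yield at most $U_1^\eta(y-V)\le U_1^\eta(y-X')$. So she attains exactly her final utility.

For (iii), suppose first that $X\ge p^{ref}$. At income $y-X+p^{ref}\le y$ and the reference prices, alternative 1 yields $U_1^\eta(y-X)$ and no other alternative yields more. If $X<p^{ref}$, then $X=V$, and income $y$ at the reference prices yields $U_1^\eta(y-V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse follows from \eqref{eq:key}, because $\{R-aK\ge b\}\subset\mathcal E$ for $(a,b)\in\mathcal Z$ and $\mathcal F$ determines finite measures.

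Now take two structures with the same $T_{a,b}$ for almost every $(a,b)\in\mathcal Z$, and mark the second by tildes. Let
\[
\mathcal R=\{(r,k):r-ak>b_0\text{ for some }a\in\mathcal A\}.
\]
For $\varphi\in\mathcal F$, define a finite signed measure on $\real^2$ by
\[
\nu_\varphi(\Gamma)=\E\big[(\varphi(V)-M\varphi'(V))\,\I[(R,K)\in\Gamma]\big].
\]

\emph{Step 1: $\nu_\varphi=\tilde\nu_\varphi$ on $\mathcal R$.}
Let $\nu=\nu_\varphi-\tilde\nu_\varphi$. It is carried by a strip on which $k$ is bounded. By Lemma~\ref{lem:key}, $\nu\{r-ak\ge b\}=0$ for almost every $(a,b)\in\mathcal Z$. Take $g\in C_c^\infty(b_0,\infty)$, multiply by $g'(b)$, and integrate over $b$. This gives
\[
\int g(r-ak)\,d\nu=0
\]
for almost every $a\in\mathcal A$, and by continuity for every $a\in\mathcal A$. Since $k$ is bounded, we may differentiate $\ell$ times in $a$:
\[
\int k^\ell g^{(\ell)}(r-ak)\,d\nu=0,\qquad\ell=0,1,2,\dots
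\]
Fix $a$, and let $\rho_\ell$ be the image of $k^\ell\nu$ under $(r,k)\mapsto r-ak$. The last display says that the $\ell$th distributional derivative of $\rho_\ell$ vanishes on $(b_0,\infty)$. Hence $\rho_\ell$ has a polynomial density there. But $\rho_\ell$ has finite total variation and the interval is unbounded, so the polynomial is zero.

Thus $\int k^\ell g(r-ak)\,d\nu=0$ for all $\ell$ and all $g\in C_c(b_0,\infty)$. By the Weierstrass approximation theorem, $k^\ell$ can be replaced by any continuous function of $k$. Therefore $\nu$ vanishes on every Borel subset of $\{r-ak>b_0\}$. These half-planes, for rational $a\in\mathcal A$, cover $\mathcal R$.

\emph{Step 2: conditioning on $(R,K)$.}
Taking $\varphi=1$ shows that the two distributions of $(R,K)$ have the same restriction $\sigma$ to $\mathcal R$. Let $G$ and $\tilde G$ be the conditional distributions of $V-R\ge0$ given $(R,K)=(r,k)$ in the two structures. For $\sigma$-almost every $(r,k)$ both have finite means, because $\E[V^+]<\infty$.

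By Step 1, for each $\varphi\in\mathcal F$ and $\sigma$-almost every $(r,k)$,
\[
\int\Big(\varphi(r+z)-\frac z\theta\varphi'(r+z)\Big)dG(z)=\int\Big(\varphi(r+z)-\frac z{\tilde\theta}\varphi'(r+z)\Big)d\tilde G(z).
\]
There is a countable subset of $\mathcal F$ that approximates every member uniformly in value and derivative, with the derivatives supported in a common compact set. So the exceptional null set can be chosen independently of $\varphi$. Fix $(r,k)$ outside it. Since $\mathcal F$ is invariant under translation,
\begin{equation}\label{eq:cond}
\int\Big(\varphi(z)-\frac z\theta\varphi'(z)\Big)dG=\int\Big(\varphi(z)-\frac z{\tilde\theta}\varphi'(z)\Big)d\tilde G\qquad\text{for all }\varphi\in\mathcal F .
\end{equation}

\emph{Step 3: inversion.}
Let $\zeta$ be a complex number with $0<\operatorname{Re}\zeta\le1$. Let $\chi$ be smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. For $\varepsilon\in(0,1]$ and $L\ge1$, set $\varphi(z)=(z+\varepsilon)^\zeta\chi(z/L)$ on $[0,\infty)$. Its real and imaginary parts extend to members of $\mathcal F$. Both $|\varphi(z)|$ and $|z\varphi'(z)|$ are at most a constant times $1+z$, uniformly in $\varepsilon$ and $L$. Letting $\varepsilon\to0$ and $L\to\infty$ in \eqref{eq:cond}, dominated convergence gives, with $0^\zeta=0$,
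\begin{equation}\label{eq:mellin}
\Big(1-\frac\zeta\theta\Big)\int z^\zeta\,dG=\Big(1-\frac\zeta{\tilde\theta}\Big)\int z^\zeta\,d\tilde G .
\end{equation}

Suppose $\theta\ne\tilde\theta$. Taking $\zeta=\theta$ gives $\int z^\theta d\tilde G=0$, and taking $\zeta=\tilde\theta$ gives $\int z^{\tilde\theta}dG=0$. So $G$ and $\tilde G$ are both the point mass at zero.

Suppose $\theta=\tilde\theta$. Take $\zeta=\theta/2+iu$ with $u\in\real$. Then \eqref{eq:mellin} says that the images under $z\mapsto\log z$ of the finite measures $z^{\theta/2}G$ and $z^{\theta/2}\tilde G$ have the same Fourier transform. Hence $G=\tilde G$ on $(0,\infty)$. Both are probability measures, so they also agree at zero.

In either case $G=\tilde G$ for $\sigma$-almost every $(r,k)$, so the two distributions of $(V,R,K)$ agree on $\mathcal E$. Moreover, $\theta\neq\tilde\theta$ forces $V=R$ almost surely on $\mathcal E$.
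\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Buyers belong to $\mathcal E$ and have $X=P$. Nonbuyers have $R-aK<b$ and $X=V$. This gives the formula in (i). Its second term is identified by Theorem~\ref{thm:main}. So is its first term, at every $(a,b)\in\mathcal Z$, by \eqref{eq:key}, in which $\theta$ plays no role if $V=R$ on $\mathcal E$. Outside $\mathcal E$ we have $X(a,b)=V$ throughout $\mathcal Z$, which gives (ii). Part (iii) follows from (i) and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Use quasilinear binary preferences, so that a structure is a distribution of $(V,\kappa,S)$.

In the first structure, $V$ and $\kappa$ are independent and uniform on $[0,1]$, and $S=\kappa$. Then $R=2V-1$, and the price is $(1+a\kappa+b)/2$ whenever this is below one. For $a\ge1$ and $b\ge0$,
\[
T_{a,b}(dp)=\frac2a(1-p)\,\I\Big[\frac{1+b}2\le p<1\Big]\,dp .
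\]
Mean consumer surplus $\E[V-X]$ equals $((1-b)^+)^3/(24a)$. It falls when either shifter is raised from $(1,0)$.

In the second structure, $S=(V,\kappa)$. Then $R=V$, every buyer pays $V$, and $X=V$ at all $(a,b)$. Let $V$ have density $2(1-v)$ on $[1/2,1]$, which has total mass $1/4$. With the remaining probability let $V=0$ and $\kappa=1$, so that the consumer never buys. It remains to choose $\kappa$ when $V\ge1/2$.

For the case $a=1$, put $\kappa=1-V$. The consumer buys if and only if $V\ge(1+b)/2$, which reproduces $T_{1,b}$. For the case $b=0$, put $\kappa=\xi V$ with $\xi$ uniform on $[0,1]$ and independent of $V$. The consumer buys if and only if $\xi\le1/a$, which reproduces $T_{a,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
\emph{Step 1: one signal.}
Fix $s$ and drop it from the notation. The function $D$ is nonincreasing, left-continuous, and zero above $\bar v$. Let $\pi(c)=\sup_p(p-c)D(p)$ and $q(c)=D(P(c))$. The function $\pi$ is convex and continuous. The map $(p,c)\mapsto(p-c)D(p)$ is upper semicontinuous on $\{p\ge c\}$. Hence $P(c)$ exists, and limits of optimal prices are optimal. Also $-q(c)$ is a subgradient of $\pi$ at $c$. So $q$ is nonincreasing, and $\pi$ is Lipschitz with $\pi'=-q$ almost everywhere. We have
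\begin{equation}\label{eq:P}
P(c)=c+\pi(c)/q(c)\ \text{ if }q(c)>0,\qquad P(c)=c\ \text{ if }q(c)=0 .
\end{equation}

The price is nondecreasing in $c$. To see this, let $c<c'$. If $q(c)>q(c')$, then $P(c)<P(c')$ because $D$ is nonincreasing. If $q(c)=q(c')>0$, then $\pi$ is affine on $[c,c']$ and \eqref{eq:P} gives $P(c)=P(c')$. If both quantities are zero, \eqref{eq:P} applies directly.

The left limit $P(c-)\le P(c)$ is optimal at $c$, so it equals $P(c)$. Thus $P$ and $q$ are left-continuous, and $q(c)=-\pi'(c-)$. Together with \eqref{eq:P}, this shows that $\pi$ determines both $q$ and $P$.

\emph{Step 2: proof of (i).}
Since $X(c)\ge p$ if and only if $P(c)\ge p$ and $V\ge p$,
\begin{equation}\label{eq:cross}
\Delta(p)=\E\big[D_S(p)\,\I[P(c_0)<p\le P(c_1)]\big]\ge0 .
\end{equation}
Fix $p$ and a signal. For $c<p$ let $g(c)=\pi(c)/(p-c)$. Then $g\ge D(p)$, and $g$ is locally Lipschitz with
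\[
g'(c)=\frac{q(c)\,(P(c)-p)}{(p-c)^2}\quad\text{almost everywhere.}
\]
The set $J=\{c\in[c_0,c_1]:P(c)<p\}$ is either empty or an interval with left end $c_0$. On $J$ we have $c<p$, $g\le q\le1$, and $g'\le0$. By Tonelli's theorem, $\Lambda(p)$ is the expectation over signals of
\begin{equation}\label{eq:lambda}
\lambda=g(c_0)\,\I[c_0\in J]-g(c_1)\,\I[c_1\in J]+\int_Jg'(c)\,dc .
\end{equation}
If $P(c_0)\ge p$, then $J$ is empty and $\lambda=0$. If $P(c_1)<p$, then $J=[c_0,c_1]$ and again $\lambda=0$. It remains to treat $P(c_0)<p\le P(c_1)$. Let $c^*=\sup J\le p$.

Suppose $c^*=p$. Then $\lambda=\lim_{c\uparrow p}g(c)$. On $J$ we have $D(p)\le g(c)\le q(c)\le D(c)$. Left-continuity of $D$ gives $\lambda=D(p)$.

Suppose $c^*<p$. Then $\lambda=g(c^*)\ge D(p)$. The price $P(c^*)$ is optimal at $c^*$, and it is at most $p$, by left-continuity or because $c^*=c_0$. Some price of at least $p$ is also optimal at $c^*$, namely $P(c_1)$ if $c^*=c_1$, and the right limit $P(c^*+)$ otherwise. In a regular structure $p$ is therefore optimal at $c^*$, and $\lambda=g(c^*)=D(p)$.

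We have shown that, for every signal,
\begin{equation}\label{eq:path}
\lambda\ge D(p)\,\I[P(c_0)<p\le P(c_1)],\qquad\text{with equality under regularity.}
\end{equation}
Taking expectations and using \eqref{eq:cross} proves (i).

\emph{Step 3: proof of (ii).}
For each signal, iron the demand curve by setting
\[
\hat D(p)=\inf_{c<p}\frac{\pi(c)}{p-c}.
\]
This function is nonincreasing and upper semicontinuous, hence left-continuous. It satisfies $\hat D\ge D$. Since $\pi(c)\le(\bar v-c)^+$, it is at most one and vanishes above $\bar v$. So $\hat D$ is the demand curve of a real-valued reservation price bounded by $\bar v$.

The profit function of $\hat D$ is at least $\pi$ because $\hat D\ge D$, and at most $\pi$ by the definition of $\hat D$. By Step 1, $\hat D$ produces the same price and quantity as $D$ at every cost. Keep the distribution of $S$, and give consumers quasilinear preferences with reservation prices drawn from $\hat D_S$. This structure has the same transaction probabilities as the original one.

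It is also regular. If $\pi(c)=0$, every $p\ge c$ is optimal. If $\pi(c)>0$, a price $p>c$ is optimal for $\hat D$ if and only if
\[
\pi(c')\ge\pi(c)\,\frac{p-c'}{p-c}=\pi(c)-(c'-c)\,\frac{\pi(c)}{p-c}\qquad\text{for all }c'<p .
\]
For $c'\ge p$ the inequality holds automatically. So $p$ is optimal if and only if $-\pi(c)/(p-c)$ is a subgradient of $\pi$ at $c$. The set of such $p$ is an interval.

\emph{Step 4: proof of (iii).}
Since $X(c_1)\ge X(c_0)$, the mean loss equals $\int\Delta(p)\,dp$. By (i), it suffices to compute $\int\Lambda(p)\,dp$. Fix $L>\max\{\bar v,c_1\}$. By Step 2, $\Lambda$ vanishes outside $[c_0,L]$. Write $\bar\pi(c)=\E[\pi_S(c)]$ and $\bar q(c)=\E[q_S(c)]$. Integrating over $p$ from $P$ to $L$ inside the expectations gives
\begin{align*}
\int_{c_0}^L\alpha_p(c)\,dp&=\bar\pi(c)\log(L-c)-H(c),\\
\int_{c_0}^L\beta_p(c)\,dp&=\bar q(c)\log(L-c)+\frac{\bar\pi(c)}{L-c}-\E\big[Q(1+\log(P-c))\mid C=c\big].
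\end{align*}
The second expression is integrable over $[c_0,c_1]$, because $\Lambda\ge0$ implies $\int_{c_0}^{c_1}\beta_p(c)\,dc\le\alpha_p(c_0)\le1$. Its first two terms sum to $-\frac{d}{dc}[\bar\pi(c)\log(L-c)]$ almost everywhere. On substituting into \eqref{eq:Lambda}, all terms containing $L$ cancel, and the right-hand side of \eqref{eq:mean} remains.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The event $\{X(c_1)\ge p,\ Q(c_0)=1\}$ is the disjoint union of
\[
\{Q(c_0)=1,\ P(c_0)\ge p\}\quad\text{and}\quad\{P(c_0)<p\le X(c_1)\}.
\]
The second event has probability $\Delta(p)=\Lambda(p)$, which gives (i). Part (ii) follows from Fubini's theorem and $\Delta(p)=\Pr[X(c_0)<p\le X(c_1)]$.

For (iii), let $\Gamma$ be a Borel set. Multiply the equality in \eqref{eq:path} by $\I[P(c_0)\in\Gamma]$, which depends only on the signal, and take expectations. The left-hand side becomes \eqref{eq:Lambda} with this indicator inserted in $\alpha_p$ and $\beta_p$. It is observable, because $Q(c)\le Q(c_0)$, so that everyone who buys at $c$ has a recorded initial price. The right-hand side becomes $\Pr[P(c_0)\in\Gamma,\ P(c_0)<p\le X(c_1)]$. The decomposition used for (i) then identifies $\Pr[Q(c_0)=1,\ X(c_0)\in\Gamma,\ X(c_1)\ge p]$ for all $\Gamma$ and $p$.

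For (iv), let $h\in C^1$ and replace $g$ by $h\circ g$ in \eqref{eq:lambda}. The cases in Step 2 show that the resulting expression equals $h(D(p))\,\I[P(c_0)<p\le P(c_1)]$. Both $h(g(c))$ and $h'(g(c))g'(c)$ are functions of the market's price and share at the single cost $c$. (A market without sales has $P=c$.) Fubini's theorem applies because $0\le g\le1$ on $J$ and $\int_J|g'|\le1$. So the expectation of the expression is identified for every $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Fix a signal, and write $P_i=P(c_i)$ and $q_i=q(c_i)$. Its contribution to $N_p(c)$ is
\[
\frac{(P_0-c)\,q_0\,\I[P_0<p]-(P_1-c)\,q_1\,\I[P_1<p]}{p-c}.
\]
We compare this with its contribution to \eqref{eq:cross}. If $P_0\ge p$, both are zero. If $P_1<p$, the contribution to \eqref{eq:cross} is zero, while by optimality the display is nonnegative at $c=c_0$ and nonpositive at $c=c_1$.

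If $P_0<p\le P_1$, the display at $c=c_0$ equals $g(c_0)\ge D(p)$. With $c^*\le c_1<p$ as in Step 2 of the proof of Theorem~\ref{thm:closed},
\[
D(p)=\frac{\pi(c^*)}{p-c^*}\ge\frac{(P_0-c^*)\,q_0}{p-c^*}\ge\frac{(P_0-c_1)\,q_0}{p-c_1},
\]
and the last term is the display at $c=c_1$. Taking expectations proves the bounds.

For the second claim, $\Delta(p)$ is the sum of the effects over the cells. Let $F(c)=\E[Q(p-P)^+\mid C=c]$. This function is nonnegative and nonincreasing, and $F(c_0)\le p-c_0$. On a cell $[c,c']$ the two bounds differ by
\[
\frac{c'-c}{(p-c)(p-c')}\,\big(F(c)-F(c')\big)\le\frac{\delta}{(p-c_1)^2}\,\big(F(c)-F(c')\big).
\]
Summing over the cells gives the result.
\end{proof}

\end{document}
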